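\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title[The fractional Sobolev--Poincar\'e inequality in John domains]
{A direct proof of the fractional Sobolev--Poincar\'e inequality in bounded and unbounded John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hurri-Syrj\"anen and V\"ah\"akangas proved the improved fractional Sobolev--Poincar\'e inequality in unbounded John domains. We give a short proof that starts from the definition of a John domain and uses only basic measure theory. One argument covers bounded and unbounded domains and all exponents $0<p<n/\delta$. It needs no Whitney decomposition, Riesz potential, truncation, or exhaustion by bounded domains, and no previously known Sobolev inequality.
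\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$, $n\ge2$, be a domain and let $d(x)=\dist(x,\partial D)$, with $d\equiv\infty$ if $D=\R^n$. As in \cite{HV15}, $D$ is a \emph{$c$-John domain}, $c\ge1$, if any two of its points can be joined by a rectifiable curve $\gamma:[0,\ell]\to D$, parametrized by arc length, such that
\begin{equation}\label{john}
d(\gamma(t))\ge \min\{t,\ell-t\}/c\qquad(0\le t\le \ell).
\end{equation}
For $\delta,\tau\in(0,1)$, $p>0$ and a measurable function $u:D\to\R$, put
\begin{equation}\label{defg}
g(x)=\int_{B(x,\tau d(x))}\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy,
\qquad
[u]_\tau=\Big(\int_D g(x)\,dx\Big)^{1/p}.
\end{equation}

\begin{thm}\label{main}
Let $D\subset\R^n$ be a $c$-John domain, bounded or unbounded. Let $\delta,\tau\in(0,1)$, $0<p<n/\delta$ and $q=np/(n-\delta p)$. For every measurable $u:D\to\R$ with $[u]_\tau<\infty$ there is $a\in\R$ such that
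\[
\Big(\int_D|u(x)-a|^q\,dx\Big)^{1/q}\le C(n,p,\delta)\,(c/\tau)^{1+n/q}\,[u]_\tau .
\]
\end{thm}

For unbounded $D$ and $1\le p<n/\delta$, with an unspecified constant $C(\delta,\tau,p,n,c)$, this is the main theorem of Hurri-Syrj\"anen and V\"ah\"akangas \cite[Theorem 5.1]{HV15}.

\subsection*{Previous proofs}
The proofs known to us first treat bounded domains, in one of the following ways.

\begin{itemize}
\item The proof in \cite{HV15} combines a self-improvement theorem of Franchi, P\'erez and Wheeden \cite{FPW}, a chain decomposition of Whitney cubes with an estimate for their shadows, and a fractional version of Maz'ya's truncation method.

\item A shorter route bounds $|u-a|$ by a Riesz potential. For $p>1$ one then applies the Hardy--Littlewood--Sobolev theorem (Hurri-Syrj\"anen and V\"ah\"akangas \cite{HV13}). For $p=1$ one applies its weak-type form and then truncation (Dyda, Ihnatsyeva and V\"ah\"akangas \cite{DIV}). Drelichman and Dur\'an \cite{DD} obtain weighted versions along this route.

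\item Zhou \cite{Z} proved the corresponding embedding for local Haj\l asz spaces when $n/(n+\delta)<p<n/\delta$. He uses Boman's chain condition, Haj\l asz's embedding theorem on balls \cite[Theorem 8.7]{Ha}, and the vector-valued maximal inequality.

\item For $p=1$, Huang, Lahti, Li and Wang \cite{HLLW} recently derived the inequality from a boxing inequality. They also obtain the Bourgain--Brezis--Mironescu factor $1-\delta$, which neither \cite{HV15} nor Theorem~\ref{main} provides.
\end{itemize}

The passage to unbounded domains in \cite{HV15} rests on V\"ais\"al\"a's theorem \cite{V} that a John domain can be exhausted by bounded John domains with a uniform constant. The later potential estimate of Dyda, Lehrb\"ack and V\"ah\"akangas \cite{DLV} for unbounded domains rests on the same theorem.

\subsection*{What is new}
The contribution is a proof that uses none of these results. It is based on two observations.

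First, the change of $u$ between two consecutive balls of a chain is controlled by the \emph{infimum} of $g$ over a ball, and not just by its average. The maximal function built from infima is bounded on $L^1$, unlike the one built from averages. So the strong inequality comes out directly, and $p=1$ is not a special case.

Second, condition \eqref{john} leads directly to a two-point estimate $|u(x)-u(y)|\le h(x)+h(y)$ with $h\in L^q$, and then $a=\sup(u-h)$ works. So no John center and no exhaustion are needed, and it does not matter whether $D$ is bounded.

The range $p<1$ and the explicit dependence on $c/\tau$ are by-products.

The individual devices are classical. Chains of balls along John curves appear in \cite{HK,HV13}. Estimating oscillation through points where a pointwise ``gradient'' is small goes back at least to DeVore and Sharpley \cite{DS} and Haj\l asz \cite{Ha}. The averaging in Step~1 below also begins a well-known short proof, attributed to Brezis, of the fractional Sobolev inequality in $\R^n$. The splitting in Step~3 is Hedberg's \cite{He}, and Step~4 is Helly's theorem on the line. Lemma~\ref{cover} is the finite Vitali covering argument.

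Section~\ref{proofsec} contains the whole proof of Theorem~\ref{main}. Section~\ref{conseq} derives the other principal results of \cite{HV15} from it.

\section{The proof}\label{proofsec}

Balls are open, and $KB$ is the ball with the same center as $B$ and $K$ times its radius. Infima are ordinary pointwise infima.

\begin{lem}\label{cover}
Let $g:\R^n\to[0,\infty]$ be measurable, let $K\ge1$, and put
\[
G(x)=\sup\big\{\inf\nolimits_B g:\ B\text{ is a ball with }x\in KB\big\}.
\]
Then $G$ is measurable and $\int_{\R^n}G\le(3K)^n\int_{\R^n}g$.
\end{lem}

\begin{proof}
The set $\{G>\lambda\}$ is the union of the balls $KB$ with $\inf_Bg>\lambda$, so it is open. Cover a compact subset $F$ of it by finitely many of these balls. Go through them in order of decreasing radius, keeping each one that is disjoint from those already kept. Call the kept balls $KB_1,\dots,KB_N$. Every discarded ball meets a kept ball that is at least as large, so the balls $3KB_i$ cover $F$. The $B_i$ are disjoint subsets of $\{g>\lambda\}$, and hence $|F|\le(3K)^n|\{g>\lambda\}|$. Take the supremum over $F$ and integrate over $\lambda>0$.
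\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In this proof $C$ and $C_0$ depend only on $n,p,\delta$. Note that $1/p-1/q=\delta/n$. Extend the function $g$ in \eqref{defg} by zero outside $D$, and set
\[
E=\int g=[u]_\tau^p,\qquad \eps=\frac{\tau}{4c}<\frac14,\qquad K=\frac2\eps .
\]
Let $G$ be as in Lemma~\ref{cover}. Since $g$ and $G$ are integrable, almost every point of $D$ belongs to
\[
D'=\{x\in D:\ g(x)<\infty,\ G(x)<\infty\}.
\]

\smallskip
\noindent\emph{Step 1: one ball.}
For each ball $B\subset D$ fix a median $m_B$ of $u$ on $B$. This is a real number such that each of the inequalities $u\ge m_B$ and $u\le m_B$ holds on at least half of $B$. For any $z\in D$ we then have $|u(z)-u(y)|\ge|u(z)-m_B|$ for all $y$ in at least half of $B$. Therefore, if $B\subset B(z,R)$ and $R\le\tau d(z)$,
\begin{equation}\label{one}
|u(z)-m_B|^p\le\frac2{|B|}\int_B|u(z)-u(y)|^p\,dy\le\frac{2R^{n+\delta p}}{|B|}\,g(z).
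\end{equation}

\smallskip
\noindent\emph{Step 2: a chain of balls.}
Let $x,y\in D'$ be distinct, and let $\gamma$ be a curve as in \eqref{john} with $\gamma(0)=x$ and $\gamma(\ell)=y$. For $k\ge0$ put
\[
t_k=(1-\eps)^k\,\ell/2,\qquad r_k=\eps t_k,\qquad B_k=B(\gamma(t_k),r_k),\qquad m_k=m_{B_k}.
\]
By \eqref{john}, $d(\gamma(t_k))\ge t_k/c=4r_k/\tau$, so indeed $B_k\subset D$. Also $|\gamma(t_k)-\gamma(t_{k+1})|\le t_k-t_{k+1}=r_k$. Thus every $z\in B_k$ satisfies
\[
B_k\cup B_{k+1}\subset B(z,3r_k)\qquad\text{and}\qquad 3r_k\le\tau d(z).
\]
Apply \eqref{one} to both balls, with $R=3r_k$. Since $r_{k+1}\ge\frac34r_k$, we get
\[
|m_k-m_{k+1}|\le|u(z)-m_k|+|u(z)-m_{k+1}|\le Cr_k^\delta\,g(z)^{1/p}
\qquad\text{for every }z\in B_k .
\]
Now take the infimum over $z$. We have $\inf_{B_k}g\le G(x)$, because $|x-\gamma(t_k)|\le t_k<Kr_k$. We also have $\inf_{B_k}g\le E/|B_k|$. Hence
\begin{equation}\label{link}
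|m_k-m_{k+1}|\le C\min\big\{r_k^{\delta}\,G(x)^{1/p},\ r_k^{-n/q}E^{1/p}\big\}.
\end{equation}
Moreover, $m_k\to u(x)$. Indeed, $B_k\subset B(x,2t_k)$, and $2t_k\le\tau d(x)$ for large $k$, so \eqref{one} gives
\[
|u(x)-m_k|^p\le C\eps^{-n}t_k^{\delta p}g(x)\longrightarrow0 .
\]

\smallskip
\noindent\emph{Step 3: summation.}
We claim that
\begin{equation}\label{half}
|u(x)-m_0|\le\sum_{k\ge0}|m_k-m_{k+1}|\le h(x),
\qquad\text{where } h=C_0\,\eps^{-1}E^{\delta/n}G^{1/q}.
\end{equation}
If $E=0$ or $G(x)=0$, every term vanishes by \eqref{link}. Otherwise let $\rho=(E/G(x))^{1/n}$. Use the first bound in \eqref{link} when $r_k\le\rho$ and the second when $r_k>\rho$. This gives two geometric series, with ratios $(1-\eps)^\delta$ and $(1-\eps)^{n/q}$. Since $1-(1-\eps)^\alpha\ge\min\{\alpha,1\}\,\eps$ for $\alpha>0$, their total is at most
\[
C\eps^{-1}\big(\rho^\delta G(x)^{1/p}+\rho^{-n/q}E^{1/p}\big)=2C\eps^{-1}E^{\delta/n}G(x)^{1/q}.
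\]
This proves \eqref{half}.

\smallskip
\noindent\emph{Step 4: the constant $a$.}
The reversed curve also satisfies \eqref{john}, and it produces the same first ball $B_0=B(\gamma(\ell/2),\eps\ell/2)$. So $|u(y)-m_0|\le h(y)$ as well, and therefore
\[
u(x)-h(x)\le u(y)+h(y)\qquad\text{for all }x,y\in D',
\]
the case $x=y$ being trivial. It follows that $a=\sup_{D'}(u-h)$ is finite and that $u-h\le a\le u+h$ on $D'$. That is, $|u-a|\le h$ on $D'$. By Lemma~\ref{cover},
\[
\Big(\int_D|u-a|^q\Big)^{1/q}
\le C_0\,\eps^{-1}E^{\delta/n}\Big(\int G\Big)^{1/q}
\le C_0\,\eps^{-1}(6/\eps)^{n/q}E^{1/p}.
\]
Since $\eps=\tau/(4c)$ and $E^{1/p}=[u]_\tau$, the theorem is proved.
\end{proof}

\section{Consequences}\label{conseq}

If $D$ is bounded and $p\ge1$, the mean value $u_D$ satisfies $\|u-u_D\|_{L^q(D)}\le2\|u-a\|_{L^q(D)}$ by H\"older's inequality. So Theorem~\ref{main} contains \cite[Theorem 3.1]{HV15}. It also contains the Sobolev inequality \cite[Theorem 5.2]{HV15}.

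\begin{cor}\label{sob}
If $D$ is unbounded and $u$ has compact support in $D$, then Theorem~\ref{main} holds with $a=0$.
\end{cor}

\begin{proof}
By \eqref{john} with $t=\ell/2$, the domain contains a ball of radius $|x-y|/(2c)$ for any distinct $x,y\in D$. Hence $|D|=\infty$. Since $u-a\in L^q(D)$ and $u=0$ on a set of infinite measure, $a=0$.
\end{proof}

For completeness we deduce the characterization of Hardy inequalities in \cite[Theorem 6.1]{HV15}. We claim no novelty for this deduction. It is a condensed form of the argument in \cite{HV15}, which follows Maz'ya and Dyda--V\"ah\"akangas \cite{DV}.

Let $D\ne\R^n$, and let $C_0(D)$ be the set of continuous functions with compact support in $D$. For $u\in C_0(D)$ and compact $F\subset D$ put
\[
[u]^p=\int_D\int_D\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx,\qquad
\capa(F)=\inf\{[u]^p:\ u\in C_0(D),\ u\ge1\text{ on }F\}.
\]
Let $\mathcal W$ be a Whitney decomposition of $D$ into closed cubes $Q$ of side length $\ell_Q$. The cubes $Q^*=\frac98Q$ lie in $D$ and have bounded overlap, and $d$ is comparable to $\ell_Q$ on $Q^*$, with constants depending only on $n$ \cite[Chapter VI, \S1]{S}.

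\begin{thm}
Let $D\ne\R^n$ be an unbounded $c$-John domain. Let $0<\delta<1$, $1\le p<n/\delta$ and $p\le s\le q=np/(n-\delta p)$. Put
\[
w=d^{-s(\delta+n(1/s-1/p))}=d^{\,n(s/q-1)}.
\]
The following are equivalent.
\begin{itemize}
\item[(A)] There is $M$ such that $\int_D|u|^sw\le M[u]^s$ for all $u\in C_0(D)$.
\item[(B)] There is $N$ such that $\sum_{Q\in\mathcal W}\capa(F\cap Q)^{s/p}\le N\capa(F)^{s/p}$ for all compact $F\subset D$.
\end{itemize}
\end{thm}

\begin{proof}
Here $C$ is independent of $u$, $F$ and $Q$.

Assume (B). Since $[u]_\tau\le[u]$, Corollary~\ref{sob} gives $|F|^{p/q}\le C\capa(F)$ for all compact $F\subset D$. As $s\le q$,
\[
\int_{F\cap Q}w\le C|F\cap Q|\,|Q|^{s/q-1}\le C|F\cap Q|^{s/q}\le C\capa(F\cap Q)^{s/p}.
\]
Summing over $Q$ gives $\int_Fw\le C\capa(F)^{s/p}$. For $u\in C_0(D)$ and $k\in\Z$, let $u_k(x)$ be the length of $[0,|u(x)|]\cap[2^k,2^{k+1}]$. Then $\sum_k|u_k(x)-u_k(y)|\le|u(x)-u(y)|$, so $\sum_k[u_k]^p\le[u]^p$ because $p\ge1$. The function $2^{-k}u_k\in C_0(D)$ equals $1$ on the compact set $F_k=\{|u|\ge2^{k+1}\}$. Since $s\ge p$,
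\[
\int_D|u|^sw\le\sum_k2^{(k+2)s}\int_{F_k}w\le C\sum_k[u_k]^s\le C[u]^s.
\]

Assume (A), and let $u\in C_0(D)$ satisfy $u\ge1$ on $F$. For $Q\in\mathcal W$ choose a $(C/\ell_Q)$-Lipschitz function $\varphi$ with $\chi_Q\le\varphi\le\chi_{Q^*}$. Then $v=u\varphi$ is admissible for $\capa(F\cap Q)$, and
\[
|v(x)-v(y)|\le|u(x)-u(y)|+C|u(x)|\min\{1,|x-y|/\ell_Q\}.
\]
The left side vanishes unless $x$ or $y$ lies in $Q^*$. By symmetry, and since $0<\delta<1$,
\[
\capa(F\cap Q)\le[v]^p\le C\int_{Q^*}\int_D\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx+C\ell_Q^{-\delta p}\int_{Q^*}|u|^p.
\]
By H\"older's inequality the last term is at most $C\big(\int_{Q^*}|u|^sw\big)^{p/s}$. Raise to the power $s/p\ge1$ and sum over $Q$. Bounded overlap and (A) give
\[
\sum_{Q\in\mathcal W}\capa(F\cap Q)^{s/p}\le C[u]^s+C\int_D|u|^sw\le C[u]^s.
\]
Taking the infimum over $u$ proves (B).
\end{proof}

\end{document}
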